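\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\bM{\mathbb{M}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\cT{\mathcal{T}}
\newcommand\cU{\mathcal{U}}
\newcommand\fM{\mathfrak{M}}
\newcommand\fQ{\mathfrak{Q}}
\newcommand\fX{\mathfrak{X}}
\newcommand\fa{\mathfrak{a}}
\newcommand\vir{\mathrm{vir}}
\newcommand\rk{\operatorname{rk}}
\newcommand\ch{\operatorname{ch}}
\newcommand\td{\operatorname{td}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Jac{\mathrm{Jac}}
\newcommand\Fl{\mathrm{Fl}}

\title{Chamber Independence and Finiteness of Twisted Indices\\ of 3d $\cN=4$ Quiver Gauge Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

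\begin{document}
\maketitle

\begin{abstract}
We study twisted indices of 3d $\cN=4$ unitary quiver gauge theories on $S^1\times\Sigma$, defined as equivariant virtual Euler characteristics of vortex moduli spaces. We allow arbitrary quivers, finite stability parameters, background fluxes and Wilson lines, and do not assume isolated vacua. We prove that there is no wall-crossing when the $U(1)_t$ flux is at least that of the H-twist and the Wilson line lies in an explicit window, set by the genus and the dimensions of monopole operators. In particular, in positive genus the H-twisted index of every quiver is the same for all FI chambers, degree by degree, and is a Laurent polynomial in the degree counting parameters. We also prove the mirror statement, that the C-twisted index is a Laurent polynomial in the flavour fugacities. We bound both Newton polytopes by fixed point data of the Higgs branch, and determine them exactly when the vacua are isolated.
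\end{abstract}

\section{Introduction and Summary}

A 3d $\cN=4$ gauge theory twisted on a closed Riemann surface $\Sigma$ of genus $g$ gives a supersymmetric quantum mechanics, whose Witten index is known as the twisted index \cite{NS,BZ,CK}. It depends on fugacities $q$ for the topological symmetry, $a$ for the Higgs branch flavour symmetry, and $t$ for the axial symmetry $U(1)_t$. Bullimore, Ferrari and Kim \cite{BFK} identified it with a generating function
\begin{equation}\label{intro}
I(q,a,t)=\sum_d(-q)^d\int_{[\fM_d]^{\vir}}\hat A(T^{\vir})
\end{equation}
of virtual Euler characteristics of vortex moduli spaces. They assumed isolated vacua, and sent the parameter $\tau$ of the vortex equations to infinity in a chamber $\theta$. In that limit $\fM_d$ parametrises twisted quasi-maps to the Higgs branch $\cM_\theta$.

The moduli spaces change with $\tau$, and \eqref{intro} is a priori an infinite series whose coefficients have poles in $a$ and $t$. The purpose of this paper is to prove, for arbitrary quivers, that the index is much more constrained than this suggests.

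We twist the hypermultiplets by a line bundle $L$ of degree $n$, so that $n=g-1$ is the H-twist and $n=0$ is the C-twist, and set
\begin{equation}
n^\vee=g-1-n\,,\qquad \delta=\deg L^2-\deg K_\Sigma=-2n^\vee\,.
\end{equation}
Let $v$ be the vector of gauge ranks. For $0<u\le v$, let $\lambda_u$ be the coweight with $u_i$ entries equal to one at the $i$-th node and all other entries zero. Let $\Delta(u)$ be the dimension of the corresponding monopole operator. Our first result is the following.

\begin{theorem}\label{thm1}
Take any quiver, any flavour fluxes and any $n\ge g-1$. Insert a Wilson line in a representation $R$ whose weights $\rho$ satisfy
\begin{equation}\label{window}
|\langle\rho,\lambda_u\rangle|<g+\delta\,\Delta(u)\qquad\text{for all }0<u\le v\,.
\end{equation}
Then in each degree $d$ the index is independent of the generic parameter $\tau$, and equals the quasi-map index of $\cM_\theta$ for every generic $\theta$. It vanishes for all but finitely many $d$.
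\end{theorem}

For the H-twist without insertions, \eqref{window} says only that $g\ge1$. For $n>g-1$ it holds without insertions in all good and ugly theories. The window cannot be enlarged in general, as we show in section \ref{sec:examples}.

The second result involves two polytopes, defined in section \ref{sec:higgs} from the torus fixed loci of the Higgs branch. The polytope $\Pi_C$ records the weights of the tautological determinant bundles, and $\Pi_H$ records the tangent weights.

\begin{theorem}\label{thm2}
Take no flavour flux and no Wilson line, and suppose the Higgs branches are non-empty.
\begin{enumerate}
\item[(a)] If $n\ge g-1$ and $g+\delta\Delta(u)>0$ for all $0<u\le v$, the index is a Laurent polynomial in $q$ with Newton polytope contained in $n\,\Pi_C$.
\item[(b)] If $n<0$, or $n=0$ and $g\ge1$, every coefficient of the quasi-map index lies in $\Z[a^{\pm1},t^{\pm1/2}]$. The convex hull of all exponents of $a$ that occur is contained in $n^\vee\,\Pi_H$.
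\item[(c)] If the flavour torus has finitely many fixed points on each $\cM_\theta$, both inclusions are equalities.
\end{enumerate}
\end{theorem}

Parts (a) and (b) are exchanged by $n\leftrightarrow n^\vee$ and $q\leftrightarrow a$, as mirror symmetry requires. They apply also to quivers with no known Lagrangian mirror. Both theorems concern the algebraic quantity \eqref{intro}; we take its identification with the path integral from \cite{BFK}.

There are two close antecedents. Wall-crossing of the twisted index was studied in \cite{BFK2} for abelian theories and for a non-abelian example related to stable pairs, and a formula for general gauge groups was left open there. For twisted quiver bundles, Kim and Lee \cite{KL}, extending work on the ADHM quiver \cite{CDP}, showed that the numerical Donaldson--Thomas invariants do not jump along a one-parameter family of stability conditions when $g\ge1$. They used the action of the Jacobian on unframed objects, following \cite{JS}. Theorem \ref{thm1} treats the full function of $a$ and $t$, all of the stability space, non-symmetric obstruction theories and insertions. For this the Jacobian has to play a quantitative role: it improves the decay of the wall term by $g$ powers. A general K-theoretic wall-crossing formula for Calabi--Yau three categories is now available \cite{KLT}. We do not use it, since for $\delta>0$ our obstruction theory is not symmetric.

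Several ingredients of the proof are borrowed. Master spaces are due to Thaddeus \cite{Th1}, and generic parabolic weights produce simple walls in \cite{Th2,ST}. Arguments by limits in an equivariant parameter are used throughout \cite{Ok}, and on master spaces in \cite{Liu}. In genus zero, \eqref{window} is a relative of Okounkov's large framing vanishing \cite[\S7.5]{Ok}. We are not aware of Theorems \ref{thm1} and \ref{thm2} for general quivers in the literature.

The paper is organised as follows. Section \ref{sec:background} fixes notation and states the results we quote. Section \ref{sec:twist} defines the index at finite $\tau$. Sections \ref{sec:wall} and \ref{sec:newton} prove the two theorems. Section \ref{sec:examples} contains examples, and section \ref{sec:mirror} discusses mirror symmetry. The limit $\tau\to\infty$ is treated in appendix \ref{app}.

\section{Background and Notation}\label{sec:background}

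\subsection{Quiver Gauge Theories}

Take a finite quiver with nodes $i\in Q_0$, gauge ranks $v_i>0$ and framings $w_i$. Loops and multiple arrows are allowed. We encode the framing by an extra node $\infty$ with $V_\infty=\C$ and $w_i$ arrows $\infty\to i$. Then
\begin{equation}
G=\prod_{i\in Q_0}GL(V_i)\,,\qquad N=\bigoplus_{e:i\to j}\Hom(V_i,V_j)\,.
\end{equation}
The hypermultiplet scalars are $(X_e,Y_e)\in T^*N$, with complex moment map $\mu$. The torus $T=T_H\times\C^*$ acts on $X_e$ with weight $a_et^{1/2}$ and on $Y_e$ with weight $a_e^{-1}t^{1/2}$. The monopole dimensions are \cite{GW}
\begin{equation}\label{Delta}
\Delta(u)=\tfrac12\sum_{\rho\in N}|\langle\rho,\lambda_u\rangle|-\sum_{\alpha>0}|\langle\alpha,\lambda_u\rangle|\,,
\end{equation}
where $\alpha$ runs over the positive roots of $G$. They are positive in good and ugly theories.

\subsection{Higgs Branch Geometry}\label{sec:higgs}

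We call $\theta\in\Z^{Q_0}$ generic if $\theta\cdot u\neq0$ for all $0<u\le v$. Put $\theta_\infty=-\theta\cdot v$. A point of $\mu^{-1}(0)$ is $\theta$-stable if $\theta\cdot\dim S>0$ for all proper non-zero subrepresentations $S$. The quotient of the stable locus is the smooth Nakajima variety $\cM_\theta$. Its tangent weights come in pairs $\omega,\,t\omega^{-1}$.

For a component $F$ of $\cM_\theta^T$, define $\kappa(F)\in\Z^{Q_0}$ by requiring that $\det V_i|_F$ has weight $t^{-\kappa_i(F)/2}$ times a monomial in $a$. We set
\begin{equation}
\Pi_C=\Big\{d\in\R^{Q_0}\ :\ \theta\cdot d\ge-\max_{F\subset\cM^T_\theta}\theta\cdot\kappa(F)\ \text{ for all generic }\theta\Big\}\,,
\end{equation}
with $0\cdot\Pi_C$ understood as $\{0\}$. For a cocharacter $\sigma$ of $T_H$, let
\begin{equation}
h_F(\sigma)=\sum_{\omega\in T\cM_\theta|_F}\max(\langle\omega,\sigma\rangle,0)\,.
\end{equation}
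We define $\Pi_H$ to be the polytope with support function $\max_Fh_F$, for the chamber under consideration. It is the convex hull of the zonotopes $\sum_\omega[-\omega/2,\omega/2]$, with the weights restricted to $T_H$.

\subsection{Quoted Results}

We use three standard results.
\begin{itemize}
\item[(S1)] \emph{Moduli of quiver bundles} \cite{Sch}. Consider representations of a quiver in vector bundles on $\Sigma$ of fixed ranks and degrees, with arrows twisted by line bundles. Define semistability by $\sum_i(\sigma_i\deg-\tau_i\rk)$, normalised to vanish on the whole object, with rational $\sigma_i>0$ and $\tau_i$. The semistable objects have a quasi-projective GIT moduli space. It is projective over a vector space through the Hitchin map, whose components are traces of oriented cycles. As a GIT quotient it is a good moduli space \cite{Alper}, and these properties pass to closed substacks. The construction is equivariant for tori rescaling the arrows.
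\item[(S2)] \emph{Virtual localisation and Riemann--Roch} \cite{GP,FG,Qu}. Let $M$ be quasi-projective with an equivariant perfect obstruction theory, and equivariantly proper over a vector space $B$ with no zero weights. Then $\int_{[M]^\vir}\td(T^\vir)\ch\mathcal E$, defined by localisation, equals $\chi(M,\cO^\vir\otimes\mathcal E)$. It is therefore a Laurent polynomial with integer coefficients divided by $\prod_{\omega\in B}(1-\omega^{-1})$.
\item[(S3)] \emph{Siebert's formula} \cite{Sie}. The class $c(T^\vir)^{-1}\cap c_F(M)$, where $c_F$ is Fulton's Chern class, equals $[M]^\vir$ in the virtual dimension and vanishes in lower dimensions. Applied to mixed quotients, this holds equivariantly.
\end{itemize}
We write $\hat e$ for the multiplicative class with $\hat e(\omega)=\omega^{1/2}-\omega^{-1/2}$, so that $\hat e=e/\hat A$.

\section{Twisted Theories at Finite $\tau$}\label{sec:twist}

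\subsection{The Vortex Moduli Space}

A twist is a principal $T$-bundle on $\Sigma$. It consists of $L$ and flavour line bundles $A_e$, and assigns a line bundle $L_\omega$ to each character $\omega$ of $T$. By no flavour flux we mean $A_e=\cO$.

A quiver bundle $E$ of degree $d$ consists of bundles $E_i$ of rank $v_i$ and degree $d_i$, with $E_\infty=\cO$, and maps
\begin{equation}
X_e:E_i\to E_j\otimes A_eL\,,\qquad Y_e:E_j\to E_i\otimes A_e^{-1}L
\end{equation}
obeying $\mu=0$. We call a subobject or quotient $U$ unframed if $U_\infty=0$, and put
\begin{equation}
Z_\tau(U)=\sum_{i\in Q_0}(\deg U_i-\tau_i\rk U_i)\,.
\end{equation}
We say $E$ is $\tau$-stable if $Z_\tau<0$ on its non-zero unframed subobjects and $Z_\tau>0$ on its non-zero unframed quotients. Semistability allows equalities. This is the stability condition of the vortex equations \cite{AG} with vanishing adjoint scalar, in units where $e^2\mathrm{vol}(\Sigma)=2\pi$. It takes the form in (S1) once we add a term for the node $\infty$ that makes $Z_\tau(E)=0$.

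We call $\tau$ generic if $\tau\cdot u\notin\Z$ for all $0<u\le v$. Semistable objects are then stable and have no automorphisms. By (S1) they form a fine moduli space $\fM^\tau_d$, projective over a vector space on which $U(1)_t$ has positive weights. In particular its $T$-fixed locus is projective.

Let $\fQ^\theta_d$ be the space of twisted quasi-maps \cite{CKM,Kim}, that is, of quiver bundles whose generic fibre is $\theta$-stable. The following is proved in appendix \ref{app}.

\begin{lemma}\label{lem:large}
For fixed $d$, twist and generic $\theta$, we have $\fM_d^{r\theta}=\fQ_d^\theta$ for all sufficiently large $r$.
\end{lemma}

\subsection{Virtual Tangent Bundle}

Put $\fa=\bigoplus_{i\in Q_0}\mathcal{E}nd(E_i)$. Let $\cN$ be the bundle of which $X$ is a section, including its $T$-weights. The derived zero locus of $\mu$ has tangent complex $T^\vir=R\pi_*\cT$, where $\pi$ is the projection along $\Sigma$ and
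\begin{equation}\label{complex}
\cT=\big[\ \fa\longrightarrow\cN\oplus tL^2\cN^\vee\longrightarrow tL^2\fa^\vee\ \big]\ \cong\ tL^2\,\cT^\vee
\end{equation}
sits in degrees $-1,0,1$. This gives a perfect obstruction theory wherever $H^2(\cT)=0$. By Serre duality, $H^2(\cT)$ is dual to the space of morphisms
\begin{equation}\label{phi}
\varphi:E\longrightarrow E\otimes D\,,\qquad\varphi_\infty=0\,,\qquad D=K_\Sigma\otimes L^{-2}\,.
\end{equation}
On a quasi-map $\varphi$ vanishes generically, and hence identically, for any $n$. On a $\tau$-stable object it vanishes if $\delta=-\deg D\ge0$. Indeed, a non-zero image would have $Z_\tau>0$ as a quotient of $E$, and $Z_\tau<0$ as a subobject of $E\otimes D$.

Fix $p\in\Sigma$, and let $R(E_p)$ be the bundle associated with a representation $R$ of $G$. The index is
\begin{equation}\label{index}
I^\tau_d(R)=\int_{[\fM^\tau_d]^\vir}\hat A(T^\vir)\ch R(E_p)
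=\sum_{C}\int_{[C]^\vir}\frac{\hat A(T_C^\vir)\ch R(E_p)}{\hat e(N_C^\vir)}\,,
\end{equation}
where $C$ runs over the components of the $T$-fixed locus. We define $I^\theta_d(R)$ in the same way from $\fQ^\theta_d$.

For any class $\cU$ on the product of a moduli space with $\Sigma$, put $\cU'=tL^2\cU^\vee$. Serre duality gives $R\pi_*\cU'=-t\,(R\pi_*(\cU\otimes D))^\vee$, and Riemann--Roch then gives
\begin{align}
\rk R\pi_*\cU+\rk R\pi_*\cU'&=\delta\rk\cU\,,\label{ranks}\\
c_1(R\pi_*\cU')-c_1(R\pi_*\cU)&=-\delta\,c_1(\cU|_p)+(\rk R\pi_*\cU')\,c_1(t)\,.\label{c1}
\end{align}
We have $\cT=\cU+\cU'$ for $\cU=\cN-\fa$. Since $\delta$ is even and $t^{1/2}$ is a character, \eqref{c1} shows that $\frac12c_1(T^\vir)$ is the first Chern class of an equivariant line bundle. Hence (S2) applies to the integrand of \eqref{index}.

\subsection{Mass Parameters and Fixed Loci}

\begin{lemma}\label{lem:fixed}
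(i) The indices $I^\tau_d(R)$ and $I^\theta_d(R)$ depend on $L$ and $A_e$ only through their degrees.

(ii) A $T$-fixed quasi-map lying generically over $F\subset\cM_\theta^T$ has degree $d=d(F)+d'$, where $d(F)_i=\deg L_{\det V_i|_F}$ and $\theta\cdot d'\ge0$. If $\theta\cdot d'=0$, it is the twist of a constant map.
\end{lemma}

\begin{proof}
The fixed locus parametrises objects $E=\bigoplus_\omega E_\omega$ graded by the characters of $T$, with $E_\infty$ of trivial weight and homogeneous arrows.

Multiply the twist by a $T$-bundle of degree zero, with associated line bundles $M_\omega$. Then $E_\omega\mapsto E_\omega\otimes M_\omega$ identifies the graded objects for the two twists. It preserves the ranks and degrees of graded subobjects. It therefore preserves stability, because the maximal destabilising subobject is unique and hence graded. It replaces the weight space $\cT_\omega$ by $\cT_\omega\otimes M_\omega$. This changes neither the fixed obstruction theory nor the Chern characters of the moving parts, which proves (i).

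For (ii), the bundles $E'_\omega=E_\omega\otimes L_\omega^{-1}$ form an untwisted quasi-map of degree $d'=d-d(F)$. Some semi-invariant of weight $m\theta$ with $m>0$ is non-zero on its generic fibre \cite{King}. This gives a non-zero section of a line bundle of degree $m\,\theta\cdot d'$, so $\theta\cdot d'\ge0$. In the case of equality the section has no zeros. The quasi-map then lands in an affine open subset of $\cM_\theta$ and is constant.
\end{proof}

Without flavour flux, $d(F)=-n\,\kappa(F)$.

\section{Wall-Crossing}\label{sec:wall}

We now prove Theorem \ref{thm1}. If $\delta=0$, condition \eqref{window} forces $g\ge1$, and Lemma \ref{lem:fixed}(i) lets us choose $L$ so that $D$ is not torsion. Thus throughout this section
\begin{equation}\label{Dgeneric}
\text{$D$ has negative degree, or has degree zero and is not torsion.}
\end{equation}
At a wall in the space of $\tau$, an object may split into many factors. We first enlarge the stability space so that it can split into only two.

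\subsection{Flags}

Equip each $E_i|_p$ with a complete flag, with successive quotients $\ell_{ij}$ for $1\le j\le v_i$. A saturated subobject or locally free quotient $U$ inherits flags. Let $\cJ(U)$ be the set of pairs $(i,j)$ at which they jump. For $s$ in the convex open set
\begin{equation}\label{alcove}
s_{i1}<s_{i2}<\dots<s_{iv_i}<s_{i1}+1\,,
\end{equation}
we define stability as before, using
\begin{equation}\label{Zs}
Z_s(U)=\sum_i\deg U_i-\sum_{(i,j)\in\cJ(U)}s_{ij}\,.
\end{equation}

This is again a case of (S1). Let $E_{ij}\subset E_i$ be the sheaf of sections whose value at $p$ lies in the $j$-th step of the flag. A flagged bundle is the same as a cycle
\[
E_{i1}\to\dots\to E_{iv_i}\to E_{i1}(p)\,,\qquad\deg E_{ij}=d_i-v_i+j\,,
\]
all of whose full composites are the canonical section of $\cO(p)$. This is a closed condition. Put $\sigma_{ij}=s_{i,j+1}-s_{ij}$, with $s_{i,v_i+1}=s_{i1}+1$. These numbers are positive and sum to one at each node, and
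\begin{equation}
Z_s(U)=\sum_{i,j}\sigma_{ij}\deg U_{ij}-\sum_is_{i1}\rk U_i\,.
\end{equation}
We take images and Jordan--H\"older factors in the abelian category of sheaves on this larger quiver. Cycles containing no hypermultiplet arrow have constant traces, so the Hitchin base may again be taken to have positive $U(1)_t$ weights.

For flagged objects we use \eqref{complex} with $\fa$ replaced by the sheaf of endomorphisms preserving the flags. This is the tangent complex of the derived zero locus of $\mu$, now regarded as a section of $L^2\fa^\vee$. Equations \eqref{phi}, \eqref{ranks} and \eqref{c1} are unchanged, with $\varphi$ preserving the flags. The walls
\begin{equation}\label{walls}
\sum_{(i,j)\in\cJ}s_{ij}\in\Z\,,\qquad\cJ\neq\emptyset\,,
\end{equation}
form a locally finite arrangement. Away from them we obtain moduli spaces $\fM^s_d$ and indices $I^s_d(R)$.

\begin{lemma}\label{lem:flag}
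Let $\tau$ be generic and $s_{ij}=\tau_i+j\epsilon$ with $\epsilon>0$ small. Then $I^s_d(R)=c(t)\,I^\tau_d(R)$, where $c(t)\neq0$ depends only on $v$.
\end{lemma}

\begin{proof}
The functions $Z_s$ and $Z_\tau$ have the same signs, so $\fM_d^s$ is the bundle of complete flags over $\fM_d^\tau$. Let $T_\Fl$ be its relative tangent bundle. Changing $\fa$ in \eqref{complex} adds $T_\Fl-tT_\Fl^\vee$ to $T^\vir$. By (S3), $[\fM_d^s]^\vir$ is the pull-back of $[\fM_d^\tau]^\vir$ capped with $e(tT_\Fl^\vee)$.

It remains to integrate $\hat A(T_\Fl)\,\hat e(tT_\Fl^\vee)$ over the fibres. In terms of exponentiated Chern roots $x$, the result is a sum over the Weyl group of $G$,
\begin{equation}
\sum_{w}\prod_{\alpha>0}\frac{\hat e(tx^{-w\alpha})}{\hat e(x^{w\alpha})}=(-t^{1/2})^{\dim\Fl}\sum_{w}t^{-\mathrm{length}(w)}\,,
\end{equation}
by Macdonald's identity \cite{Mac}. This is the constant $c(t)$.
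\end{proof}

Distinct sets $\cJ$ give non-parallel hyperplanes in \eqref{walls}. Any two chambers are therefore joined by a path that crosses walls only at rational points $s_0$ lying on a single wall. Fix such a point, with set $\cJ_0$, and let $u_i$ be the number of elements of $\cJ_0$ at the node $i$. Let $\fX$ be the stack of $s_0$-semistable objects, and $\fM_\pm\subset\fX$ the moduli spaces of the two adjacent chambers.

\begin{lemma}\label{lem:simple}
An object of $\fX$ is either stable, or has exactly two Jordan--H\"older factors: a framed one $E^0$ and an unframed one $U$ with $\cJ(U)=\cJ_0$. Its automorphism group is trivial unless it is $E^0\oplus U$, when it is the group $\C^*$ scaling $U$. Moreover $H^2(\cT)=0$ on all of $\fX$.
\end{lemma}

\begin{proof}
There is exactly one framed factor. An unframed factor has $Z_{s_0}=0$, so its jump set is $\cJ_0$. Different factors have disjoint jump sets, so there is at most one unframed factor.

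A non-zero endomorphism vanishing on $E_\infty$ has image $U$, which is then both a quotient and a subobject. Since $U$ occurs only once, it splits off. This gives the automorphism groups.

Finally, let $\varphi\neq0$ be as in \eqref{phi}, with image $U'$. As a quotient of $E$ it has $Z_{s_0}(U')\ge0$. As a subobject of $E\otimes D$ it has $Z_{s_0}(U')\le-\delta\sum_i\rk U_i'$. Hence $\delta=0$ and $Z_{s_0}(U')=0$. It follows that $U'\cong U$ and $U'\cong U\otimes D$. Taking determinants shows that $D$ is torsion, contrary to \eqref{Dgeneric}.
\end{proof}

\subsection{The Master Space}

Choose $(i,j)\in\cJ_0$, and let $P\to\fX$ be the $\C^*$-bundle of trivialisations of $\ell_{ij}$. Every non-trivial stabiliser acts on $\ell_{ij}$ with weight one, so $P$ is an algebraic space. It is cohomologically affine over the good moduli space $\overline M$ of $\fX$, and hence is a scheme affine over $\overline M$ \cite{Alper}. Thus
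\[
\fX=[P/\C^*]\,,\qquad P/\!/\C^*=\overline M\,.
\]
The fixed locus $W=P^{\C^*}$ consists of the split objects $E^0\oplus U$.

By the Rees construction, a $\C^*$-orbit in $P$ has a limit at one end exactly when the object has a subobject $U$ as in Lemma \ref{lem:simple}. It has a limit at the other end exactly when the object has such a quotient. These are the objects that become unstable on the two sides of the wall. So $\fM_\pm=P_\pm/\C^*$, where $P_\pm$ are the loci on which some local function of positive, respectively negative, weight is non-zero.

Following \cite{Th1}, let $\bM$ be the GIT quotient of $P\times\mathbb P^1$ by the diagonal $\C^*$, relative to $\overline M$. We use the linearisation that is symmetric between the two poles. The semistable locus is $P\times\C^*$, together with $P_+$ over one pole and $P_-$ over the other, and the action on it is free. Hence $\bM$ is projective over $\overline M$ and open in a $\mathbb P^1$-bundle over $\fX$.

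By Lemma \ref{lem:simple}, the derived structure of $\fX$ induces a perfect obstruction theory on $\bM$, with
\[
T_\bM^\vir=R\pi_*\cT+T_{\rm rel}\,.
\]
Rotation of $\mathbb P^1$ gives an action of a further torus $\C^*_z$, with fixed locus $\fM_+\sqcup\fM_-\sqcup W$. The normal line bundles $\nu_\pm$ of $\fM_\pm$ have opposite weights, which we label as $z^{\pm1}$.

Consider the $T\times\C^*_z$-equivariant integral
\begin{equation}
f(z)=\int_{[\bM]^\vir}\hat A(R\pi_*\cT)\,\td(T_{\rm rel})\,\ch R(E_p)\,.
\end{equation}
The master space is proper over the Hitchin base, on which $\C^*_z$ acts trivially. By (S2), $f$ is a \emph{Laurent polynomial} in $z$, with coefficients rational in $a$ and $t^{1/2}$. Localisation gives $f=f_++f_-+f_W$, where
\begin{equation}
f_\pm=\int_{[\fM_\pm]^\vir}\frac{\hat A(T^\vir)\ch R(E_p)}{1-e^{-c_1(\nu_\pm)}}\,.
\end{equation}
Writing $I_\pm$ for the indices of the two chambers, we obtain
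\begin{equation}\label{limits}
\lim_{z\to\infty}(f_++f_-)=I_+\,,\qquad\lim_{z\to0}(f_++f_-)=I_-\,.
\end{equation}

\subsection{Evaluating the Wall Term}

\begin{lemma}\label{lem:decay}
Let $k=\max_\rho|\langle\rho,\lambda_u\rangle|$ over the weights of $R$. As $z^{\pm1}\to\infty$,
\begin{equation}
f_W=O\big(|z^{\pm1}|^{\,k-\delta\Delta(u)-g}\big)\,.
\end{equation}
\end{lemma}

\begin{proof}
On $W$ the torus $\C^*_z$ scales $U$. Thus $\cT=\cT_0+z\cT_++z^{-1}\cT_-$, where $\cT_\pm$ contain the fields connecting $E^0$ and $U$, and $T_{\rm rel}$ is trivial. By \eqref{complex} and \eqref{Delta},
\begin{equation}
\cT_-=tL^2\cT_+^\vee\,,\qquad\rk\cT_+=2\Delta(u)\,.
\end{equation}
Put $N_\pm=R\pi_*\cT_\pm$. Then $\rk N_++\rk N_-=2\delta\Delta(u)$ by \eqref{ranks}. Expanding at $z=\infty$ gives
\begin{equation}\label{expansion}
\frac1{\hat e(zN_++z^{-1}N_-)}=\pm\,z^{-\delta\Delta(u)}\,e^{\frac12(c_1(N_-)-c_1(N_+))}\exp\sum_{m\ge1}\frac{z^{-m}}m\ch\psi^m(N_+^\vee+N_-)\,,
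\end{equation}
where $\psi^m$ are the Adams operations. The Wilson line contributes at most $z^k$, and the remaining factors do not involve $z$. We must gain a further $z^{-g}$.

Let $C$ be a component of $W^T$. The Jacobian of line bundles $\xi$ trivialised at $p$ acts on $C$ by $U\mapsto U\otimes\xi$. Under this action $\bigotimes_i\det U_i$ is multiplied by $\xi^{|u|}$, where $|u|=\sum_iu_i>0$. If $C'$ is a fibre of the determinant map, the action map
\[
C'\times\Jac\longrightarrow C
\]
is therefore finite and \'etale. It suffices to estimate the integral on this cover. There the universal $U$ is the universal object of $C'$ tensored with the Poincar\'e bundle $\mathcal P$. We grade cohomology classes by their K\"unneth degree along $\Jac$, and examine the factors in turn.
\begin{itemize}
\item The class $\cT_0$ is unaffected by $\mathcal P$. So all the $z$-independent factors have degree zero. By (S3), the virtual class has the form $\beta\times[\Jac]$.
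\item The bundle $\mathcal P$ is trivial along $p$. So $R(E_p)$ and $\cT_+|_p$ have degree zero. By \eqref{c1}, so does $c_1(N_-)-c_1(N_+)$.
\item The class $c_1(\mathcal P)$ lies in $H^1(\Jac)\otimes H^1(\Sigma)$ and has vanishing cube. So $\ch N_\pm$ have degree at most two, as do their duals and their images under $\psi^m$.
\end{itemize}
Consequently the coefficient of $z^{-m}$ in the last exponential of \eqref{expansion} has degree at most $2m$. A non-zero integral over $\Jac$ requires degree $2g$, so only $m\ge g$ contributes. This proves the estimate at $z=\infty$. The estimate at $z=0$ follows on exchanging $N_+$ and $N_-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By \eqref{window} and Lemma \ref{lem:decay}, $f_W$ tends to zero at both $z=0$ and $z=\infty$. By \eqref{limits}, the Laurent polynomial $f$ has finite limits $I_-$ and $I_+$ at these points. It is therefore constant, and $I_+=I_-$.

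Hence $I^s_d(R)$ is the same in all chambers of \eqref{alcove}. By Lemma \ref{lem:flag}, $I^\tau_d(R)$ is independent of $\tau$. By Lemma \ref{lem:large}, it equals $I^\theta_d(R)$ for every generic $\theta$.

If this common value is non-zero, each $\fQ^\theta_d$ has a $T$-fixed point. Lemma \ref{lem:fixed}(ii) then gives
\begin{equation}\label{support}
\theta\cdot d\ \ge\ \min_{F\subset\cM^T_\theta}\theta\cdot d(F)\qquad\text{for every generic }\theta\,.
\end{equation}
Finitely many generic $\theta$ positively span $\R^{Q_0}$, so only finitely many $d$ remain.
\end{proof}

\section{Newton Polytopes}\label{sec:newton}

We now prove Theorem \ref{thm2}. In this section there is no flavour flux and $R$ is trivial.

\subsection{Degree Counting Parameters}

The hypotheses of part (a) imply $n\ge0$. Since $d(F)=-n\kappa(F)$, the inequalities \eqref{support} say that $d\in n\Pi_C$. This proves (a).

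\subsection{Flavour Fugacities}

Under the hypotheses of part (b), we may arrange that
\begin{equation}
H^0(\Sigma,L^m)=0\qquad\text{for all }m>0\,.
\end{equation}
This is automatic if $n<0$. If $n=0$ and $g\ge1$, Lemma \ref{lem:fixed}(i) lets us take $L$ non-torsion. The trace of a cycle of length $m$ lies in $H^0(\Sigma,L^m)$, so the Hitchin base is a point. By Lemma \ref{lem:large} and (S1), $\fQ^\theta_d$ is projective. By (S2), $I_d^\theta\in\Z[a^{\pm1},t^{\pm1/2}]$.

To bound the degree, substitute $a\to a\,\sigma(z)$ for a cocharacter $\sigma$ of $T_H$, and let $z\to\infty$. Consider the term of \eqref{index} given by a component lying generically over $F\subset\cM_\theta^T$. The weight space $N_\omega=R\pi_*\cT_\omega$ contributes a factor of order $z^{-\frac12|\langle\omega,\sigma\rangle|\rk N_\omega}$.

We have $\cT_{t/\omega}=L^2\cT_\omega^\vee$, and $\rk\cT_\omega$ is the multiplicity of $\omega$ in $T\cM_\theta|_F$. Pairing $\omega$ with $t/\omega$ and using \eqref{ranks}, we find that the term is
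\begin{equation}\label{growth}
O\big(z^{-\frac12\delta\,h_F(\sigma)}\big)=O\big(z^{\,n^\vee h_F(\sigma)}\big)\,,
\end{equation}
whatever the degree $d$. Since $n^\vee\ge0$, every exponent of $a$ lies in $n^\vee\Pi_H$. This proves (b).

\subsection{Isolated Vacua}

Suppose now that $T_H$ has finitely many fixed points on $\cM_\theta$. These are the components $F$, and no tangent weight is trivial on $T_H$. The twisted constant map to $F$ is a reduced isolated fixed point of $\fQ^\theta_{d(F)}$, and contributes
\begin{equation}
c_F=\prod_{\omega\in T_F\cM_\theta}\hat e(\omega)^{-(\deg L_\omega+1-g)}\,.
\end{equation}
Call $\sigma$ generic if it pairs non-trivially with all the tangent weights.

\begin{lemma}\label{lem:sign}
For generic $\sigma$, the leading term of $c_F$ as $z\to\infty$ is $\pm\,m_F\,z^{n^\vee h_F(\sigma)}$. Here $m_F$ is a monomial in $a$ and $t$, and the sign depends only on $d(F)$.
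\end{lemma}

\begin{proof}
The leading term of $\hat e(\omega)$ is $\omega^{1/2}$ if $\langle\omega,\sigma\rangle>0$, and $-\omega^{-1/2}$ otherwise. Define the degree of a virtual character $\sum\omega$ to be $\sum\deg L_\omega$. Let $T^-$ be the sum of the tangent weights that are negative on $\sigma$. The sign of the leading term is then the parity of
\[
\deg T^-+\tfrac12(1-g)\dim\cM_\theta\,.
\]
Both $V=T^-$ and $V=(N-\mathfrak g)|_F$ satisfy $V+tV^\vee=T_F\cM_\theta$. Their difference is therefore of the form $V'-tV'^\vee$, which has even degree $2\deg V'-2n\rk V'$. Finally, the degree of $(N-\mathfrak g)|_F$ is the degree of the virtual bundle $\cN-\fa$ on $\Sigma$, which is determined by $d(F)$.
\end{proof}

In particular, a non-empty sum of terms $c_F$ with the same $d(F)$ cannot cancel at its leading order in $z$.

To prove equality in (a), fix a generic $\theta$, and choose $d=d(F)$ with $\theta\cdot d(F)$ minimal. By Lemma \ref{lem:fixed}(ii), all fixed points of $\fQ_d^\theta$ are twisted constant maps. By Lemma \ref{lem:sign}, $I^\theta_d\neq0$. So each inequality defining $n\Pi_C$ is saturated by the Newton polytope. The generic $\theta$ are dense among directions, and the two polytopes coincide.

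To prove equality in (b), fix a generic $\sigma$. Among the points $F$ that maximise $n^\vee h_F(\sigma)$, choose one with $\theta\cdot d(F)$ minimal, and put $d=d(F)$. By \eqref{growth}, only components lying over maximising points contribute to $I^\theta_d$ at order $z^{n^\vee h_F(\sigma)}$. By Lemma \ref{lem:fixed}(ii), these components are twisted constant maps. By Lemma \ref{lem:sign}, their sum is non-zero at this order. The two support functions thus agree on all generic $\sigma$, and hence everywhere. This completes the proof of Theorem \ref{thm2}. \qed

\section{Examples}\label{sec:examples}

We take no flavour flux. Transposition $(E,X,Y)\mapsto(E^\vee,Y^T,X^T)$ reverses $\theta$ and $d$, and inverts $a$. Whenever Theorem \ref{thm1} applies without insertions, it follows that
\begin{equation}
I(q,a,t)=I(q^{-1},a^{-1},t)
\end{equation}
as an identity of Laurent polynomials in $q$.

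\subsection{Genus Zero and One}

Take $n=0$, and either $g=1$, or $g=0$ and a good or ugly theory. By \eqref{support} only $d=0$ contributes, and $\fQ_0^\theta=\cM_\theta$.

For $g=1$ the obstruction bundle is $T\cM_\theta$. The index is therefore the topological Euler characteristic of $\cM_\theta$, for every quiver. For $g=0$ there is no obstruction, and the C-twisted index is $t^{-\dim\cM_\theta/4}\chi(\cM_\theta,\cO)$. This recovers the relation to the Hilbert series found in \cite{CK}.

\subsection{SQED[$N_f$]}

This example shows that the window \eqref{window} is sharp. Take the H-twist with $g\ge1$ and a Wilson line of charge $k$. Up to a non-zero factor independent of $x$, the contour integrand of \cite{BFK,BFK2} is
\begin{equation}
\frac{dx}x\,x^k\,H(x)^g\prod_{j}\left(\frac{\hat e(y_j')}{\hat e(y_j)}\right)^d,\qquad
H(x)=\frac12\sum_j\left(\frac{y_j+1}{y_j-1}+\frac{y_j'+1}{y'_j-1}\right),
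\end{equation}
where $y_j=t^{1/2}a_jx$ and $y'_j=t/y_j$. The difference between the two chambers is given by the residues at $x=0$ and $x=\infty$ \cite{BFK2}.

The product has finite non-zero limits at both points. Moreover $H=O(x)$ at the origin, while
\[
H\sim x^{-1}(t^{-1/2}-t^{1/2})\sum_ja_j^{-1}
\]
at infinity. Both residues vanish for $|k|<g$, in agreement with Theorem \ref{thm1}. For $k=g$, the residue at the origin vanishes and the residue at infinity is non-zero for every $d$. The moduli space for $\theta<0$ is empty when $d>g-1$. So the index for $\theta>0$ differs from that for $\theta<0$ and is not a Laurent polynomial.

\subsection{SQCD[$N_c,N_f$]}

For $N_f\ge N_c$ and $\theta>0$, every fixed point has $\kappa=N_c$. Hence $\Pi_C=[-N_c,N_c]$. For $g\ge1$, the H-twisted index has degree exactly $N_c(g-1)$ in both $q$ and $q^{-1}$. This extends to all $t$ the degree of the formula obtained at $t=1$ in \cite{BFK}.

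For SQED[2] with $g=2$, the expressions recorded in \cite{BFK} are as follows, with $a=a_1/a_2$:
\begin{equation}
I_H=\frac{\Phi}{(t-a)(t-a^{-1})}\,,\qquad I_C=\frac{\Phi}{(t-q)(t-q^{-1})}\,,
\end{equation}
\[
\Phi=-t^{-1/2}(1+t)\big[t(a+a^{-1}-2)(q+q^{-1}-2)+4(1-t)^2\big]\,.
\]
They have the predicted Newton polytope $[-1,1]$, in $q$ and in $a$ respectively. They also show that neither index is in general a Laurent polynomial in the other variable.

\subsection{The ADHM Quiver}

Take $U(k)$ with one adjoint and one fundamental hypermultiplet, so that $\cM_\theta=\mathrm{Hilb}^k(\C^2)$. Let $a$ be the fugacity of the adjoint. The fixed points are partitions $\lambda$ of $k$, with boxes $(i,j)$ labelled by $i,j\ge0$. For $\theta>0$,
\begin{equation}
\kappa(\lambda)=\sum_{(i,j)\in\lambda}(i+j+1)\,,\qquad h_\lambda(\pm1)=\sum_{\square\in\lambda}\mathrm{hook}(\square)\,.
\end{equation}
These two sums are equal, and their maximum is $k(k+1)/2$. Hence
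\begin{equation}
\Pi_C=\Pi_H=\big[-\tfrac12k(k+1),\ \tfrac12k(k+1)\big]\,.
\end{equation}
For $g\ge1$, the H-twisted index has degree exactly $\frac12(g-1)k(k+1)$ in $q^{\pm1}$, and the C-twisted index has the same degree in $a^{\pm1}$.

\section{Mirror Symmetry}\label{sec:mirror}

Mirror symmetry predicts that the H-twisted index of a theory equals the C-twisted index of its mirror, after exchanging $q\leftrightarrow a$ and inverting $t$ \cite{CK,BFK}. One side is defined as a series in $q$, and the other as a series in $a$. For $g\ge1$, Theorem \ref{thm2} shows that both sides are Laurent polynomials in the same variable $q$. The prediction thus consists of finitely many identities, each between a single integral over a quasi-map space and a series in $a$.

Part (c) gives a test that requires no integration. Suppose two theories with isolated vacua satisfy the mirror identity in one genus $g\ge2$. Then $\Pi_C$ for the first must equal $\Pi_H$ for the second. This relates the tautological weights of one Higgs branch to the tangent weights of the other. The self-mirror ADHM quiver passes the test, by the computation above.

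\section{Conclusions and future directions}

For arbitrary unitary quivers, we have shown that the twisted index is independent of the stability parameter inside the window \eqref{window}. We have also proved its finiteness in $q$, and the mirror finiteness in $a$, with exact Newton polytopes when the vacua are isolated. We have not proved the mirror identity itself, and three further questions remain open here.

First, for $n<g-1$ the morphisms \eqref{phi} need not vanish at finite $\tau$. Wall-crossing in this range should involve the adjoint scalar. Second, the H-twisted index is now known to be a finite character of the topological torus. One expects it to be a virtual character of the enhanced Coulomb branch symmetry, which would require invariance under reflections at balanced nodes. Finally, it would be interesting to lift Theorem \ref{thm1} to the spaces of supersymmetric states studied in \cite{BFK3}.

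\appendix

\section{The Limit $\tau\to\infty$}\label{app}

We prove Lemma \ref{lem:large}. For the H-twist and $\theta=(1,\dots,1)$ this is due to Kim \cite{Kim}. We include the standard Harder--Narasimhan argument, since we need all chambers and twists.

For a subobject $S$, let $\deg S$ and $\rk S$ be the totals over all nodes, including $\infty$. Put $\theta(S)=\sum_i\theta_i\rk S_i$, again including $\infty$, and $|d|=\sum_id_i$. Semistability for $\tau=r\theta$ says that
\begin{equation}\label{A1}
\deg S\le r\,\theta(S)+|d|\rk S_\infty\qquad\text{for all }S\subset E\,.
\end{equation}

Suppose that $E$ satisfies \eqref{A1} and that its generic fibre is not $\theta$-stable. Since $\theta$ is generic, the fibre is not semistable. Its Harder--Narasimhan filtration extends to a filtration by saturated subobjects
\[
0=S_0\subset S_1\subset\dots\subset S_m=E\,,\qquad m\ge2\,.
\]
The quotients $G_k=S_k/S_{k-1}$ are generically semistable, with slopes $\mu_k=\theta(G_k)/\rk G_k$ that strictly increase. Also $\theta(S_k)\le-1$ for $0<k<m$.

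By King's criterion \cite{King}, some semi-invariant whose weight is a positive multiple of $(\theta_i-\mu_k)_i$ is non-zero on $G_k$. There are finitely many possible rank vectors, and the rings of semi-invariants are finitely generated. We may therefore choose it from a fixed finite set of $T$-homogeneous polynomials. It gives a non-zero section of a line bundle, so
\begin{equation}
\sum_i(\theta_i-\mu_k)\deg(G_k)_i\ge-C\,,
\end{equation}
with $C$ independent of $E$ and $r$. Summing over $k$ and rearranging gives
\begin{equation}
\sum_{k=1}^{m-1}(\mu_{k+1}-\mu_k)\deg S_k\ \ge\ \mu_m|d|-\theta\cdot d-mC\,.
\end{equation}
The slopes range over a finite set. Thus the right-hand side is bounded below, and the coefficients on the left are bounded below by a positive constant. But \eqref{A1} gives $\deg S_k\le-r+\max(|d|,0)$. This is a contradiction once $r$ exceeds some $r_0$ independent of $E$.

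For $r>r_0$, every semistable object is therefore a quasi-map. There are also no strictly semistable objects in this range. Otherwise the associated graded object would be semistable with decomposable generic fibre.

Conversely, let $E$ be a quasi-map. The degrees of its subsheaves are bounded above, and $\theta(S)\ge1$ for its proper non-zero saturated subobjects. So $E$ is $r\theta$-stable for $r$ large, depending on $E$. If it failed to be stable for some $r>r_0$, then by continuity it would be strictly semistable for some $r'\ge r$. This has just been excluded. Hence $\fM_d^{r\theta}$ and $\fQ^\theta_d$ are the same open substack for all $r>r_0$. \qed

\end{document}
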